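# Fujita blow-up and extinction of mass in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a domain with a Green function. We assume nothing about its boundary or its shape at infinity. For $(N,p)\ne(2,2)$, we prove that the Dirichlet problem for $u_t=\Delta u+u^p$ has a positive global solution if and only if
$$-\Delta w\ge(1+|x|^2)^{1-p}w^p$$
has a positive solution in $\Omega$. For $u_t=\Delta u-u^p$, we prove a necessary and sufficient Green function test for the extinction of mass with respect to any invariant harmonic function. For $N=p=2$, both problems are decided by one integral of harmonic measure. We also obtain formulas for the two critical exponents and decay rates for the mass. Examples show that the two exponents can differ, and that the classical Weissler–Meier condition is not necessary for global existence.

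## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge 2$, be open and connected, with Dirichlet heat semigroup $P_t$. We assume that $\Omega$ has a Green function $G(x,y)$. This excludes only planar domains with polar complement, whose semigroup is that of $\mathbb R^2$. For $p>1$ we study the Dirichlet problems for
$$u_t=\Delta u+u^p,\tag{1.1}$$
$$u_t=\Delta u-u^p.\tag{1.2}$$
Solutions are nonnegative, mild, and bounded on bounded time intervals.

A positive harmonic function $h$ is *invariant* if $P_th=h$ for all $t$. By optional stopping, this holds whenever $h$ has polynomial growth and vanishes continuously on $\partial\Omega$. For a solution of (1.2) with nonzero datum $0\le u_0\in L^\infty\cap L^1(h\,dx)$, the mass
$$M(t)=\int_\Omega u(t)h=M(0)-\int_0^t\!\!\int_\Omega u^ph$$
decreases. We say that the *mass persists* if $M(\infty)>0$. This does not depend on $u_0$ (Lemma 2.2).

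### Previous results

**Special domains.** The threshold for (1.1) in $\mathbb R^N$ is $1+2/N$ [F, Ha, KST]. The problem has also been solved in cones [BL, LM] and exterior domains [BL, P, IS]. For (1.2), Gmira and Véron [GV] proved that the mass persists in $\mathbb R^N$ exactly when $p>1+2/N$. Fino and Sobajima [FS] proved the same for the invariant mass in smooth exterior domains, and pointed out the resemblance to Fujita's problem. See also [He] for asymptotics in exterior domains.

**General domains.** Following Weissler [W], Meier [M] proved that (1.1) has positive global solutions if
$$\int_0^\infty\|P_tu_0\|_\infty^{p-1}\,dt<\infty\quad\text{for some nonzero }u_0\ge0.\tag{1.3}$$
He also proved that it has none if $t\|P_tu_0\|_\infty^{p-1}$ is unbounded for all such $u_0$. This locates the critical exponent but does not decide the critical case. Chung and Hwang [CH] describe the gap between Meier's conditions as a decades-old open problem. They close it for time-dependent sources on bounded domains, where the analogue of (1.3) is necessary. Recent semigroup versions of the two conditions are in [CFL, MP]. Exact solvability conditions involving the full space-time heat kernel follow from the general theory in [BP, BC, KV]; see Lemma 2.1.

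**Spaces without boundary.** Sharp integral volume conditions for nonexistence were recently proved on graphs [GHHS] and on complete manifolds [QS]. These are sufficient conditions. Their converses require additional hypotheses.

### New results

Fix $o\in\Omega$ and put
$$\beta=p-1,\qquad \langle x\rangle=(1+|x|^2)^{1/2},\qquad \sigma=\langle x\rangle^{-2\beta},\qquad g=\min\{1,G(o,\cdot)\}.$$
We also write $G$ for the Green operator.

**Theorem 1.** *Let $(N,p)\neq(2,2)$. The following are equivalent.*

- (a) *Equation (1.1) has a nonzero global solution.*
- (b) *The inequality $-\Delta w\ge\sigma w^p$ has a positive solution $w\in C^2(\Omega)$.*
- (c) *$G(\sigma g^p)\le Cg$ in $\Omega$ for some constant $C$.*

For invariant $h$, let $X$ be Doob's $h$-process. It has generator $h^{-1}\Delta(h\,\cdot)$ and infinite lifetime. Call an open set $A\subset\Omega$ *massive* if, with positive probability, $X_t\in A$ for all large $t$. This does not depend on the starting point, because $X_1$ has a positive density. For minimal $h$, it means that $\Omega\setminus A$ is minimally thin at the Martin boundary point of $h$.

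**Theorem 2.** *Let $(N,p)\ne(2,2)$ and let $h$ be invariant. The following are equivalent.*

- (a) *The mass persists.*
- (b) *$\int_A\sigma g^ph\,dx<\infty$ for some massive set $A$.*
- (c) *$\int_0^\infty(\sigma g^\beta)(X_t)\,dt<\infty$ with positive probability.*

Let $B_r=B(0,r)$, and let $\omega(r)$ be the probability that Brownian motion from $o$ leaves $B_r$ before it leaves $\Omega$.

**Theorem 3.** *Let $N=p=2$. Equation (1.1) has a nonzero global solution if and only if*
$$\int^\infty\omega(r)\,\frac{dr}r<\infty.$$
*For every invariant $h$, the same condition is equivalent to persistence of mass.*

These theorems cover every $p>1$. To state the resulting exponents, put
$$\gamma(A)=\sup\{a\ge0:\ \langle x\rangle^ag\text{ is bounded on }A\},\qquad \gamma_h=\sup_{A\text{ massive}}\gamma(A).$$

**Corollary 4.** *Set*
$$p_F=1+\frac2{2+\gamma(\Omega)},\qquad p_M=1+\frac2{2+\gamma_h}\le p_F .$$
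*Equation (1.1) has nonzero global solutions for $p>p_F$ and none for $1<p<p_F$. The mass persists for $p>p_M$ and tends to zero for $1<p<p_M$.*

Thus the exponent formula known for cones holds in every domain.

Finally, let $H(r)=\sup_{\Omega\cap B_r}h$, $r_0=1+|o|$, and
$$I_\varphi(R)=1+\int_{r_0}^Rr^{1-N\beta}\varphi(r)^\beta\,dr .$$

**Theorem 5.** *Let $p>1$, let $h$ be invariant, and let $u_0$ have bounded support. Then, for $t\ge r_0^2$,*
$$c\,I_\omega(\sqrt t)^{-1/\beta}\le M(t)\le C\,I_{1/H}(\sqrt t)^{-1/\beta}.$$
*If $H\omega$ is bounded, the two bounds match. In that case both persistence of mass and existence of nonzero global solutions of (1.1) are equivalent to $I_{1/H}(\infty)<\infty$.*

The main new tools are the two inequalities of Section 3. They compare $\int_0^\infty u^p\,dt$ with $\sigma\,(\int_0^\infty u\,dt)^p$ after integration against an arbitrary nonnegative superharmonic function. They need neither a boundary Harnack principle nor heat kernel lower bounds.

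## 2. Preliminaries

A *test datum* is a nonzero $0\le f\in C_c^\infty(\Omega)$. By Harnack's inequality and the maximum principle, $Gf\asymp\min\{1,G(o,\cdot)\}$. We may therefore use, from now on,
$$v(t)=P_tf,\qquad g=Gf=\int_0^\infty v\,dt .$$
The function $g$ is smooth and positive, tends to zero at regular boundary points, and satisfies $g\le C\langle x\rangle^{2-N}$. Write $\mathcal KF(t)=\int_0^tP_{t-s}F(s)\,ds$. For $F\ge0$,
$$\int_0^\infty\mathcal KF\,dt=G\Big(\int_0^\infty F\,dt\Big).\tag{2.1}$$

We use the following standard facts [D]. Here $D\subset\Omega$ is open, $G_D$ is its Green operator, and $\psi\ge0$ is superharmonic.

- **(P1)** If a measure $\mu$ is concentrated on a set where $G_D\mu$ is finite and at most $\psi$, then $G_D\mu\le\psi$ in $D$.
- **(P2)** If $a,b\ge0$ and $G_Db\le G_Da$, then $\int_Db\psi\le\int_Da\psi$. Indeed, $\psi$ is an increasing limit of potentials.
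- **(P3)** Let $z$ be continuous with $0\le z\le Cg$. If $-\Delta z\le a-b$ in distributions, with $a,b\ge0$ locally bounded, then $z+Gb\le Ga$. This follows because a subharmonic function lying below a potential is nonpositive.
- **(P4)** If $z\ge0$ is classical and $(\partial_t-\Delta)z\ge F\ge0$, then $z\ge\mathcal KF$.
- **(P5)** Let $u\ge0$ be supercaloric in $(0,\infty)\times D$, and let $Q$ be a relatively compact open subset. There is a finite measure on $\overline Q$ whose heat potential $z$ in $(0,\infty)\times D$ satisfies $z\le u$, with equality on $Q$. This is the balayage of $u$ onto $Q$.

The next lemma is a form of the criterion in [BC, KV].

**Lemma 2.1.** *The following are equivalent.*

- (i) *Equation (1.1) has a nonzero global solution.*
- (ii) *$\mathcal K(v^p)\le Cv$ for one, or equivalently every, test datum.*
- (iii) *For some test datum there is an a.e. finite $\bar u\ge0$ with $\bar u\ge v+\mathcal K(\bar u^p)$.*

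*Proof.* Suppose $u\ge v$ is classical and $(\partial_t-\Delta)u\ge1_Eu^p$. The function $(v,u)\mapsto v^pu^{-\beta}$ is convex, so
$$(\partial_t-\Delta)(v-v^pu^{-\beta})\ge\beta1_Ev^p .$$
By (P4),
$$\beta\,\mathcal K(1_Ev^p)\le v.\tag{2.2}$$

Under (i), a small multiple of any test datum lies below $u(1)$. Applying (2.2) to $u(1+\cdot)$ gives (ii) for every test datum.

If (ii) holds for one datum, then $2\kappa v\ge\kappa v+\mathcal K((2\kappa v)^p)$ for small $\kappa>0$. This gives (iii), and monotone iteration gives (i).

Under (iii), monotone iteration gives classical solutions of $u_n=v+\mathcal K(\min\{u_n,n\}^p)$ with $u_n\le\bar u$. Apply (2.2) with $E=\{\bar u\le n\}$ and let $n\to\infty$. This gives (ii) for that datum. ∎

Condition (ii) follows from (1.3), so it holds for $p>1+2/N$. Since $v$ is bounded, it is also preserved when $p$ increases.

Now let $h$ be invariant, normalized by $\int fh=1$. Let $\mathbf P$ be the law of $X$ with initial distribution $fh\,dx$. Then $X_t$ has density $v(t)h$. For bounded $\nu\ge0$ with $\int\nu h<\infty$, and for $L>0$,
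$$\mathbf P\big(X\text{ hits }\{G\nu\ge Lg\}\big)\le L^{-1}\int\nu h.\tag{2.3}$$
To prove this, let $K$ be a compact subset of the relatively closed set $\{G\nu\ge Lg\}$. The balayage of $h$ onto $K$ is a potential $G\mu\le h$, with $\mu$ carried by $K$. Hence
$$\mathbf P(X\text{ hits }K)=\int f\,G\mu=\int g\,d\mu\le L^{-1}\int G\nu\,d\mu\le L^{-1}\int\nu h .$$
Exhaustion by compact sets gives (2.3).

Let $V(t,x)\ge0$ be bounded, and let $u$ solve $u_t=\Delta u-Vu$, $u(0)=f$. Put
$$w=\int_0^\infty u\,dt,\qquad\nu=\int_0^\infty Vu\,dt,\qquad m=\lim_{t\to\infty}\int u(t)h .$$
The Duhamel and Feynman–Kac formulas give
$$w=g-G\nu,\qquad m=1-\int\nu h=\mathbf E\exp\Big(-\int_0^\infty V(t,X_t)\,dt\Big).\tag{2.4}$$
If $0<\varepsilon<m$, then (2.3) with $L=1-\varepsilon$ yields
$$\mathbf P\big(w(X_t)>\varepsilon g(X_t)\text{ for all }t>0\big)\ge1-\frac{1-m}{1-\varepsilon}>0.\tag{2.5}$$

Part (ii) of the next lemma is akin to Kallenberg's persistence criterion for branching systems [K].

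**Lemma 2.2.**

- (i) *If the mass persists for one datum, it persists for all data.*
- (ii) *If $\int_0^\infty\!\int_Av^ph<\infty$ for a massive set $A$, the mass persists for $p$ and for all larger exponents.*
- (iii) *If (1.1) has a nonzero global solution, the mass persists for every invariant $h$.*

*Proof.* (i) Two solutions of (1.2) satisfy $|u-\tilde u|\le P_t|u_0-\tilde u_0|$. Hence $M(\infty)$ depends continuously on $u_0\in L^1(h\,dx)$, and the mass persists for some solution $u$ with a test datum. For any nonzero solution $\tilde u$, we have $\tilde u(1)\ge\kappa u(0)$ for some $\kappa\in(0,1)$. Since $\kappa u$ is a subsolution, $\tilde u(1+t)\ge\kappa u(t)$.

(ii) The hypothesis says that $\mathbf E\int_0^\infty1_A(X_t)v(t,X_t)^\beta dt<\infty$. Thus $\int_0^\infty v(t,X_t)^\beta dt<\infty$ with positive probability, and the same holds for larger $\beta$. Apply (2.4) with $V=u^\beta\le v^\beta$.

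(iii) Integrating $\mathcal K(v^p)\le Cv$ against $h$ gives $\iint v^ph\le C$. Apply (ii) with $A=\Omega$. ∎

**Lemma 2.3.** *If $\langle x\rangle^ag$ is bounded on an open set $A$ and $(a+2)\beta>2$, then $G(1_A\sigma g^p)\le Cg$.*

*Proof.* For $R\ge1$ we have $G1_{B_{2R}}\le CR^2\log(2R)$ on $B_{2R}$. For $N\ge3$, compare with $\mathbb R^N$. For $N=2$, use the standard bound
$$G(x,y)\le C\log(2R)+C\log^+|x-y|^{-1}\qquad(x,y\in B_{2R}),$$
obtained by comparison with the complement of a fixed nonpolar compact set.

For dyadic $R\ge1$ and $\lambda>0$, let $E=A\cap\{R\le\langle x\rangle<2R,\ \lambda\le g<2\lambda\}$. On $E$ we have
$$G(1_E\sigma g^p)\le CR^{2-2\beta}\log(2R)\,\lambda^\beta g .$$
By (P1) this holds everywhere. Sum over $\lambda\le CR^{-a}$ and then over $R$. ∎

## 3. Removing the time variable

Throughout this section $1<p<2$, so that $0<\beta<1$. The function $\psi\ge0$ is superharmonic in $\Omega$, and no constant depends on it.

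### 3.1 The parabolic integral controls the elliptic one

**Proposition 3.1.** *Let $u$ be a classical subsolution of the heat equation in $(0,\infty)\times\Omega$ with $0<u\le v$. Put $w=\int_0^\infty u\,dt$. Then*
$$\int_\Omega\sigma w^p\psi\le C(N,p)\int_0^\infty\!\!\int_\Omega u^p\psi .$$

*Proof.* For smooth $\phi>0$, completing the square in $\nabla u$ gives
$$(\Delta-\partial_t)(\phi u^p)\ge\Lambda u^p,\qquad \Lambda=\Delta\phi-\phi_t-\frac p\beta\frac{|\nabla\phi|^2}\phi .$$
Fix $0<\delta<1-\beta$ and put $y=(\langle x\rangle^2/t)^\delta$. Since $N\ge2$,
$$\Delta y\ge4\delta^2y\langle x\rangle^{-2},\qquad|\nabla y|\le2\delta y\langle x\rangle^{-1}.$$
Let $\chi$ be smooth and nondecreasing, with $\chi(y)=y$ for $y\le1$ and $\chi$ constant for $y\ge2$. Take
$$\phi=t\,(1+\epsilon\chi(y)),\qquad\epsilon=\beta/(2p).$$
Then $|\phi_t|\le C$. For $t\le\langle x\rangle^2$ we have $\Lambda\ge-C$. For $t\ge\langle x\rangle^2$ we have $y\le1$, so
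$$\Lambda\ge\frac{4\delta^2t}{\langle x\rangle^2}\Big(\epsilon y-\frac p\beta\epsilon^2y^2\Big)-C\ge2\delta^2\epsilon\Big(\frac t{\langle x\rangle^2}\Big)^{1-\delta}-C .$$
Thus $\Lambda\ge c\,\Theta-C$ everywhere, where $\Theta=(1+t/\langle x\rangle^2)^{1-\delta}$.

The function $z=\int_0^T\phi u^p\,dt$ satisfies $0\le z\le C_Tg$. On integrating the differential inequality in time, the boundary term vanishes at $t=0$ and is nonnegative at $t=T$. Hence
$$\Delta z\ge c\int_0^T\Theta u^p\,dt-C\int_0^Tu^p\,dt .$$
Apply (P3) and (P2), and let $T\to\infty$. This gives $\iint\Theta u^p\psi\le C\iint u^p\psi$.

Finally, $(1-\delta)/\beta>1$, so Hölder's inequality gives
$$w^p\le\Big(\int_0^\infty\Theta^{-1/\beta}dt\Big)^\beta\int_0^\infty\Theta u^p\,dt=C\langle x\rangle^{2\beta}\int_0^\infty\Theta u^p\,dt .\qquad∎$$

### 3.2 The elliptic integral controls the parabolic one

For the converse we must rule out concentration in time. We do so by an energy estimate on the joint level sets of two Green functions.

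**Lemma 3.2.** *Let $u\ge0$ be continuous and supercaloric in $(0,\infty)\times\Omega$, with $\int_0^\infty u\,dt\le g$. Put $U=\int_0^\infty u^p\,dt$ and $D=\Omega\cap B_{4R}$. Then, for every $\lambda>0$,*
$$G_D(1_{\{g<\lambda\}}U)\le C(N,p)\,\lambda^pR^{2-2\beta}.$$

*Proof.* Fix $x\in D$. For $s>0$ consider the open set
$$E_s=\{y\in D:\ g(y)<\lambda,\ G_D(x,y)>s\}.$$
Let $Q\Subset(0,\infty)\times E_s$ be open. Take the potential $z$ and its measure $\mu$ from (P5), and let $\bar\mu$ be the spatial marginal of $\mu$. Then
$$G_D\bar\mu=\int_0^\infty z\,dt\le g .$$
This is less than $\lambda$ on the support of $\bar\mu$, so $G_D\bar\mu\le\lambda$ in all of $D$ by (P1). Evaluating at $x$ gives $s\,\bar\mu(D)\le\lambda$.

Let $k^D_t$ be the heat kernel of $D$. By symmetry and the semigroup law,
$$
\iint z^2=\iint\Big(\int_{r\vee r'}^\infty k^D_{2t-r-r'}(y,y')\,dt\Big)\,d\mu(r,y)\,d\mu(r',y')
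\le\frac12\int G_D\bar\mu\,d\bar\mu\le\frac{\lambda^2}{2s}.
$$
Since $z=u$ on $Q$, exhaustion gives $\int_0^\infty\!\int_{E_s}u^2\le\lambda^2/s$. We also have $\int_0^\infty\!\int_{E_s}u\le\lambda|E_s|$. As $p=2\beta+(1-\beta)$, Hölder's inequality yields
$$\int_{E_s}U\le\lambda^ps^{-\beta}|E_s|^{1-\beta}.$$

Comparison with $B_{4R}$ gives $G_D(x,y)\le CR|x-y|^{1-N}$. Therefore
$$|E_s|\le CR^N\min\{1,(R^{2-N}/s)^{N/(N-1)}\}.$$
By the layer-cake formula,
$$G_D(1_{\{g<\lambda\}}U)(x)=\int_0^\infty\!\!\int_{E_s}U\,dy\,ds\le\lambda^p\int_0^\infty s^{-\beta}|E_s|^{1-\beta}\,ds\le C\lambda^pR^{2-2\beta}.$$
The integral converges at both ends because $\beta<1$. ∎

**Proposition 3.3.** *Let $u$ and $U$ be as in Lemma 3.2. Let $w\in C^2(\Omega)$ satisfy $0<w\le g$ and $-\Delta w\le f$. Then, for $\varepsilon>0$,*
$$\int_{\{w>\varepsilon g\}}U\psi\le C(N,p,f,\Omega,\varepsilon)\int_\Omega(\sigma w^p+f)\psi .$$
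*Moreover, with $\rho=\langle x\rangle^{2-2\beta}$,*
$$\rho w^p+G(\rho w^{p-2}|\nabla w|^2)\le C\,G(\sigma w^p+f).\tag{3.1}$$

*Proof.* The bounded functions $\rho_L=(\langle x\rangle^{-2}+L^{-1})^{\beta-1}$ increase to $\rho$ as $L\to\infty$. They satisfy $|\Delta\rho_L|+|\nabla\rho_L|^2/\rho_L\le C\sigma$, uniformly in $L$. Young's inequality gives
$$\Delta(\rho_Lw^p)\ge\tfrac12p\beta\,\rho_Lw^{p-2}|\nabla w|^2-C(\sigma w^p+f).$$
Now (P3) and monotone convergence prove (3.1).

For dyadic $R\ge1$ and $\lambda>0$, let $D=\Omega\cap B_{4R}$ and
$$E=\{w>\varepsilon g,\ R\le\langle x\rangle<2R,\ \lambda\le w<2\lambda\}.$$
These sets partition $\{w>\varepsilon g\}$. Choose two smooth cutoffs with values in $[0,1]$:

- $\eta$ equals one on $\{R\le\langle x\rangle\le2R\}$, is supported in $S_R=\{R/2\le\langle x\rangle\le3R\}$, and satisfies $|\nabla^j\eta|\le CR^{-j}$ for $j=1,2$;
- $\theta$ is nondecreasing, vanishes on $(-\infty,1/2]$, and equals one on $[1,\infty)$.

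The function $\zeta=\eta\,\theta(w/\lambda)$ equals one on $E$, and $-\Delta\zeta\le a_{R,\lambda}$, where
$$a_{R,\lambda}=C1_{S_R}\Big[R^{-2}1_{\{w\ge\lambda/2\}}+\big(\lambda^{-2}|\nabla w|^2+\lambda^{-1}f\big)1_{\{\lambda/2\le w\le\lambda\}}\Big].$$
Also $\zeta$ is bounded and, because $w\le g$, tends to zero on $\partial D$ outside a polar set. The maximum principle gives $\zeta\le G_Da_{R,\lambda}$.

On $E$ we have $g<2\lambda/\varepsilon$ and $G_Da_{R,\lambda}\ge1$. Lemma 3.2 therefore gives
$$G_D(1_EU)\le C\lambda^pR^{2-2\beta}\,G_Da_{R,\lambda}$$
on $E$, and hence on $D$ by (P1). By (P2),
$$\int_EU\psi\le C\lambda^pR^{2-2\beta}\int a_{R,\lambda}\psi .$$
Summing the geometric series in $\lambda$ and using the bounded overlap of the sets $S_R$, we get
$$\sum_{R,\lambda}\lambda^pR^{2-2\beta}a_{R,\lambda}\le C\big(\sigma w^p+\rho w^{p-2}|\nabla w|^2+f\big).$$
The integral of the gradient term against $\psi$ is controlled by (3.1) and (P2). ∎

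## 4. Proofs of Theorems 1 and 2 and Corollary 4

### Proof of Theorem 1

**(b)⇔(c).** This elliptic equivalence is known [BC, KV]; here is the short proof. Given $w$ as in (b), use (P1) to scale $f$ so that $g\le w$. Convexity gives
$$-\Delta(g^pw^{-\beta})\le pf-\beta\sigma g^p,$$
and (P3) gives (c). Conversely, under (c), $w=\kappa G(\sigma g^p)$ satisfies (b) for small $\kappa$.

If $p>1+2/N$, then (a) holds by Lemma 2.1, and (c) holds by Lemma 2.3 with $a=N-2$. It remains to treat $1<p<2$.

**(a)⇒(c).** Integrate Lemma 2.1(ii) in time. By (2.1), $G(\int_0^\infty v^pdt)\le Cg$. Proposition 3.1 with $u=v$ and $\psi=G(x,\cdot)$ gives (c).

**(c)⇒(a).** Apply Proposition 3.3 with $w=g$, $\varepsilon=1/2$ and $\psi=G(x,\cdot)$. By (c) and homogeneity, there is $C_*$ such that every continuous supercaloric $u\ge0$ satisfies
$$\int_0^\infty u\,dt\le\kappa g\quad\Longrightarrow\quad G\Big(\int_0^\infty u^pdt\Big)\le C_*\kappa^pg.\tag{4.1}$$
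Choose $\kappa>0$ with $C_*(2\kappa)^p\le\kappa$. Define
$$u_1=\kappa v,\qquad u_{n+1}=\kappa v+\mathcal K(u_n^p).$$
These functions are continuous and supercaloric, and they increase with $n$. By (2.1), (4.1) and induction, $\int_0^\infty u_n\,dt\le2\kappa g$. Their limit is therefore finite a.e. and satisfies Lemma 2.1(iii). This proves (a). ∎

### Proof of Theorem 2

**(b)⇒(c).** Put $V=\sigma g^\beta$, which is bounded and smooth. Then
$$\mathbf E\int_0^\infty(1_AV)(X_t)\,dt=\int_AVgh=\int_A\sigma g^ph<\infty .$$
Since $A$ is massive, (c) follows.

If $p>1+2/N$, then (a) holds by Lemma 2.2(iii), and (b) holds with $A=\Omega$ by Lemma 2.3 and (P2). So let $1<p<2$.

**(a)⇒(b).** Let $u$ solve (1.2) with datum $f$, and let $w=\int_0^\infty u\,dt$. By (2.5), applied with the potential $u^\beta$, the set $A=\{w>\varepsilon g\}$ is massive for small $\varepsilon$. Proposition 3.1 gives
$$\varepsilon^p\int_A\sigma g^ph\le\int\sigma w^ph\le C\iint u^ph\le C\int fh<\infty .$$

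**(c)⇒(a).** Use (2.4) with the time-independent potential $V=\sigma g^\beta$. By (c), $m>0$, so $A=\{w>\varepsilon g\}$ is massive for $\varepsilon<m$. The function $w$ solves $-\Delta w+Vw=f$, so it is smooth, and $0<w\le g$. Moreover,
$$\int\sigma w^ph\le\int Vwh=1-m.\tag{4.2}$$
Proposition 3.3 with $u=v$ and $\psi=h$ gives $\int_0^\infty\!\int_Av^ph<\infty$. Lemma 2.2(ii) proves (a). ∎

### Proof of Corollary 4

Existence for $p>p_F$ and persistence for $p>p_M$ follow from Lemma 2.3, (P2), and Theorems 1 and 2. If $N=p=2$, first argue with a slightly smaller exponent. Then use the monotonicity in $p$ noted after Lemma 2.1 and in Lemma 2.2(ii).

For the converses we may assume $p<2$, since $p_M\le p_F\le2$.

If (1.1) has a nonzero global solution, then (3.1) with $w=g$ and Theorem 1 give $\rho g^\beta\le C$. Hence $\gamma(\Omega)\ge2/\beta-2$, that is, $p\ge p_F$.

If the mass persists, take $w$ as in (4.2). By (2.3) and (2.5), the set
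$$A=\{w>\varepsilon g\}\cap\{G(\sigma w^p+f)<Lg\}$$
is massive for large $L$. On $A$, (3.1) gives $\rho g^\beta\le C$. Hence $p\ge p_M$. ∎

## 5. Proof of Theorem 5

Let $W$ be Brownian motion with generator $\Delta$ and laws $\mathbb P_x$. Let $\tau$ and $T_r$ be its exit times from $\Omega$ and $B_r$.

**Lower bound.** We use an exit-time argument in the spirit of [B]. Put
$$q(t)=\|v(t)\|_1=\int f(x)\,\mathbb P_x(\tau>t)\,dx .$$
We have $\sup_y\mathbb P_y(T_r>t)\le r^2/t$. The Markov property and Harnack's inequality give, for large $r$,
$$q(2t)\le C\omega(r)+(r^2/t)\,q(t).$$
Take $r=\eta\sqrt t$. Raise the inequality to the power $\beta$, multiply by $t^{-N\beta/2}$, and integrate from a large fixed time to $T$. For small fixed $\eta$, the last term is absorbed on the left. Since $\|v(2t)\|_\infty\le Ct^{-N/2}q(t)$, we obtain
$$\int_0^T\|v(t)\|_\infty^\beta\,dt\le C\,I_\omega(\sqrt T).\tag{5.1}$$
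This estimate does not involve $h$.

As in [FS], the function $(1+\beta\int_0^t\|v(s)\|_\infty^\beta ds)^{-1/\beta}v(t)$ is a subsolution of (1.2). Choosing $f\le u(1)$ proves the lower bound.

**Upper bound.** If $H(r)=\infty$ for some $r$, there is nothing to prove. Otherwise we use the test function method, summed over disjoint scales as in [IS, QS]. Put
$$Q_R=\{(t,x)\in(0,\infty)\times\Omega:\ t+|x|^2<R^2\},\qquad J(R)=M(0)-\iint_{Q_R}u^ph .$$
Then $J(R)\ge M(R^2)$.

Let $R\ge r_0$ with $\operatorname{supp}u_0\subset B_R$. Set
$$p'=p/\beta,\qquad \xi=(t+|x|^2)/R^2,\qquad \phi=H(2R)(\xi-1)_+^{2p'}.$$
Define $Z=\min\{h,\phi\}$ where $\xi<4$, and $Z=h$ elsewhere. The two formulas agree for $2<\xi<4$. In $Q_{2R}$ we have
$$|(\partial_t+\Delta)\phi|\le CR^{-2}H(2R)^{1/p'}\phi^{1/p}.$$
Kato's inequality therefore gives, in distributions,
$$(\partial_t+\Delta)Z\le b:=CR^{-2}H(2R)^{1/p'}h^{1/p}\,1_{Q_{2R}\setminus Q_R}.$$

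Since $Z\ge0$ and $Z(0)u_0=0$, for $T>4R^2$ we obtain
$$\int u(T)Z(T)+\int_0^T\!\!\int u^pZ\le\iint ub .$$
To justify this, solve $\partial_tu_n=\Delta u_n-u^\beta u_n$ with datum $u_0$ on a smooth bounded exhaustion of $\Omega$. In Green's formula for $u_n$ and $Z$, the boundary term is nonpositive. Then let $u_n\uparrow u$.

Because $Z=h$ outside $Q_{2R}$, the left side is at least $J(2R)$. Hölder's inequality on the right gives
$$J(R)-J(2R)\ge cR^{2-N\beta}H(2R)^{-\beta}J(2R)^p .$$
So $J_k=J(2^k)$ satisfies, for $k$ greater than some $k_0$,
$$J_{k-1}\ge J_k+a_kJ_k^p,\qquad a_k=c\,2^{k(2-N\beta)}H(2^k)^{-\beta}.$$

Put $s_k=\sum_{j=k_0}^ka_j$. As $H$ is nondecreasing, $a_k\le4a_{k-1}$, so $a_k/s_k\le4/5$ for $k>k_0$. Choose $K\ge J_{k_0}s_{k_0}^{1/\beta}$ so large that $(1-y)^{-1/\beta}\le1+K^\beta y$ on $[0,4/5]$. If $J_k>Ks_k^{-1/\beta}$, then
$$J_{k-1}>Ks_k^{-1/\beta}(1+K^\beta a_k/s_k)\ge Ks_{k-1}^{-1/\beta}.$$
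By induction, $J_k\le Ks_k^{-1/\beta}$ for all $k\ge k_0$. For $4^k\le t\le4^{k+1}$ we have $M(t)\le J_k$ and $I_{1/H}(\sqrt t)\le Cs_k$. This proves the upper bound.

**The last assertion.** If $H\omega$ is bounded, then $I_\omega\le CI_{1/H}$, so the bounds match. If $I_{1/H}(\infty)<\infty$, then (5.1) gives (1.3), hence global existence and persistence. If $I_{1/H}(\infty)=\infty$, the mass vanishes, and Lemma 2.2(iii) excludes nonzero global solutions. ∎

## 6. Proof of Theorem 3

Let $N=p=2$. If $\int^\infty\omega\,dr/r<\infty$, then (5.1) gives (1.3), hence global existence and persistence. Assume from now on that the integral diverges.

**Good scales.** There is $c_0>0$ with the following property. Planar Brownian motion started on $\partial B_{2R}$ hits any given curve from $B_R$ to $\partial B_{4R}$ before $T_{4R}$ with probability at least $c_0$. Indeed, it suffices that the path make a closed loop around the annulus.

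Call a dyadic $R\ge r_0$ *good* if $\omega(4R)\ge(1-c_0/2)\,\omega(2R)$. At the other scales,
$$\omega(2R)\le(2/c_0)\big(\omega(2R)-\omega(4R)\big),$$
and these terms have a finite sum. Hence
$$\sum_{R\text{ good}}\omega(2R)=\infty.\tag{6.1}$$

Let $R$ be good and let $\psi\ge0$ be harmonic in $\Omega\cap B_{4R}$. Suppose $\psi$ has the following *curve property*: each $z\in\Omega\cap B_R$ with $\psi(z)>0$ is joined to $\partial B_{4R}$ by a curve in $\Omega$ on which $\psi\ge\psi(z)/2$. Brownian motion from $o$ hits this curve before $\tau\wedge T_{4R}$ with probability at least
$$c_0\omega(2R)-\big(\omega(2R)-\omega(4R)\big)\ge c_0\omega(2R)/2 .$$
Optional stopping gives
$$\sup_{\Omega\cap B_R}\psi\le C\psi(o)/\omega(2R).\tag{6.2}$$

**Extinction for every invariant $h$.** Suppose that the component $D$ of $\{h>h(z)/2\}$ containing $z$ is bounded. By the Cranston–McConnell theorem [CM], an $h$-process in a planar domain of finite area has finite lifetime. Since $X$ lives forever in $\Omega$, the process started at $z$ must then reach $\{h=h(z)/2\}$ almost surely. But $1/h(X_t)$ is a positive supermartingale, so this has probability at most $1/2$.

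Thus $D$ is unbounded, and $h$ has the curve property. By (6.1) and (6.2), $\sum_k1/H(2^k)=\infty$. Theorem 5 and Lemma 2.2(i) show that the mass vanishes.

**Blow-up.** By Lemma 2.2(iii), it now suffices to construct one invariant $h$. Put
$$\psi_L(x)=\mathbb P_x(T_L<\tau)/\omega(L).$$
By the maximum principle, $\psi_L$ has the curve property whenever $4R<L$. By Harnack's inequality, a subsequence converges as $L\to\infty$ to a positive harmonic $h$ with $h(o)=1$.

By (6.2), the $\psi_L$ are uniformly bounded on each bounded set for large $L$, and $\sum_k1/H(2^k)=\infty$. In particular, $H(R)\le R$ along a sequence $R\to\infty$. Bounded convergence gives $h(x)=\mathbb E_x[h(W_{T_R});T_R<\tau]$ for $R>|x|$. Hence
$$P_th(x)\le h(x)\le P_th(x)+H(R)\,\mathbb P_x(T_R\le t).$$
The last term tends to zero along that sequence, by the Gaussian tail bound. So $h$ is invariant. ∎

## 7. Examples

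### 7.1 Exterior domains

In the setting of [FS], $H(r)\asymp1/\omega(r)$ for large $r$. Both are comparable to $1$ if $N\ge3$ and to $\log r$ if $N=2$. For data with bounded support, Theorem 5 gives the order of $M(t)$ in the extinction theorem of [FS]:

| | $1<p<1+2/N$ | $p=1+2/N$ |
|---|---|---|
| $N\ge3$ | $t^{N/2-1/(p-1)}$ | $(\log t)^{-N/2}$ |
| $N=2$ | $t^{1-1/(p-1)}\log t$ | $1/\log\log t$ |

### 7.2 The critical exponent can fall on either side

Recall that a holomorphic function on a convex domain is univalent if its derivative has positive real part. Thus, for $b\ge0$ and large $L$, the map $\Phi(z)=z(\log z)^{-b}$ is univalent on $\{\operatorname{Re}z>L\}$. Let $\Omega$ be its image and let $h=\operatorname{Re}\Phi^{-1}-L$.

Conformal invariance and comparison with half-discs give $H(r)\asymp1/\omega(r)\asymp r(\log r)^b$. By Theorem 5, $p_F=p_M=5/3$ for all $b$. At $p=5/3$, nonzero global solutions exist, and the mass persists, exactly when $b>3/2$.

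### 7.3 The two exponents can differ

Let $\Phi(z)=z^{1/2}-1/z$ on $\{\operatorname{Re}z>0\}$. Since $\operatorname{Re}(z\Phi')>0$, the same test in the variable $\log z$ shows that $\Phi$ is univalent. On its image, $g\circ\Phi\asymp\operatorname{Re}z/|1+z|^2$, so $\gamma(\Omega)=1$.

For $h=\operatorname{Re}\Phi^{-1}$, the image of $\{|z|>1\}$ is massive, and $g\le C\langle x\rangle^{-2}$ there. Hence $p_M\le3/2<5/3=p_F$.

### 7.4 The Weissler–Meier condition is not necessary

**Proposition 7.1.** *There is a planar domain in which (1.1) with $p=3/2$ has positive global solutions, although (1.3) fails.*

*Proof.* Use the coordinates $x=e^{s+i\theta}$, $s>0$. They preserve Green functions, and $\sigma\,dx\asymp e^s\,ds\,d\theta$. Let $\Omega$ be the union of

- the corridor $(0,\infty)\times(0,\ell)$, with $\ell$ small and fixed;
- the rooms $D_n=(s_n,s_n+L_n)\times(-\pi,0)$;
- the doors $(s_n,s_n+1)\times\{0\}$.

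Here $s_1$ is large, $L_n\ge6$, and $s_{n+1}\ge s_n+L_n+1$. Take $f$ supported in $\{s<1\}$. Put
$$D_n'=D_n\cap\{s>s_n+3\},\qquad y_n=(s_n+3,-\pi/2),\qquad z_n=(s_n+L_n-1,-\pi/2).$$
Constants below do not depend on the sequences $(s_n)$ and $(L_n)$.

*Green function estimates.* Beyond a corridor cross-section with $s\ge1$ that avoids the doors, $g$ is at most its maximum on that cross-section. Every $s$-interval of length three contains a unit interval without doors. If $\ell$ is small, this maximum drops by a factor of at least $e^9$ across such an interval. Hence
$$g\le Ce^{-3s}\quad\text{outside }\textstyle\bigcup_nD_n'.\tag{7.1}$$

Let $\psi>0$ be harmonic in $D_n$ and vanish on $\partial D_n\cap\{s>s_n+1\}$. Compare it with $|\sin\theta|\sinh(s_n+L_n-s)$, using the boundary Harnack principle on $\{s=s_n+3\}$ and then the maximum principle. This gives
$$\psi\le C\psi(y_n)e^{s_n-s}\ \text{ in }D_n',\qquad\psi(z_n)\asymp\psi(y_n)e^{-L_n}.\tag{7.2}$$

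*Choice of the rooms.* Let $g_n$ be the potential of $f$ in the domain with only the first $n$ rooms. The number $g_n(y_n)$ is positive, continuous and nondecreasing in $L_n$, and at most $Ce^{-3s_n}$. We can therefore choose $L_n\ge6$ with $g_n(y_n)e^{2s_n+L_n}=1$. By (7.1), the later rooms increase the potential by at most $Ce^{-3s_{n+1}}$. Taking $s_{n+1}$ large enough ensures
$$1\le g(y_n)e^{2s_n+L_n}\le2.\tag{7.3}$$

*Global existence.* In the new coordinates $\Omega$ lies in a fixed strip, so the Green potential of $ds\,d\theta$ is bounded. The dyadic argument of Lemma 2.3 then gives
$$G(1_E\sigma g^p)\le Ce^k\lambda^{1/2}g\qquad\text{for }E\subset\{k\le s<k+1,\ g\le\lambda\}.$$
Sum over $k$. By (7.1), the complement of $\bigcup_nD_n'$ contributes at most $Cg$ to $G(\sigma g^p)$. By (7.2) and (7.3), so does any single $D_n'$.

If $x\notin D_n$, Harnack's inequality and the maximum principle give $G(x,y_n)\le Cg(x)/g(y_n)$. Applying (7.2) to both $g$ and $G(x,\cdot)$, we find
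$$G(1_{D_n'}\sigma g^p)(x)\le Cg(x)\,g(y_n)^{1/2}\int_{s_n}^\infty e^{\frac52(s_n-s)}e^s\,ds\le Ce^{-s_n/2}g(x).$$
These bounds are summable, and $x$ lies in at most one room. So Theorem 1(c) holds.

*Failure of (1.3).* Suppose (1.3) holds. Then it holds for $f$, because $P_1u_0$ dominates a multiple of $f$. Since $\|v(t)\|_\infty$ is nonincreasing, $\|v(t)\|_\infty=o(t^{-2})$.

The function $\Psi=(t+t_0)^{-2}\exp\big(-|x|^2/(8(t+t_0))\big)$ is supercaloric where $|x|^2\ge32(t+t_0)$. Elsewhere it is comparable to $(t+t_0)^{-2}$. For large $t_0$, comparison gives $v\le C\Psi$. Consequently $|x|^4v(|x|^2r,x)\le C\min\{1,r^{-2}\}$, and dominated convergence gives
$$|x|^2g(x)=\int_0^\infty|x|^4v(|x|^2r,x)\,dr\longrightarrow0\qquad(|x|\to\infty).$$
But (7.2) and (7.3) give $|x|^2g(x)\asymp1$ at the points $z_n$, a contradiction. ∎
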